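\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\fM{\mathfrak{M}}
\def\p{\partial}
\renewcommand{\o}{\circ}
\DeclareMathOperator{\dist}{dist}

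\title[A classification of convenient calculi]
{Composition and the exponential law:\\ a classification of convenient calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sheaves of locally H\"older functions that contain the real analytic functions, are stable under composition, and satisfy the exponential law and the uniform boundedness principle of convenient analysis. Those consisting of smooth functions are precisely the intersections of Beurling classes with concave weights. Not all of them can be defined by bounds on derivatives: in one of them both Borel's lemma and the identity theorem hold. We also characterize the smooth calculi that can be tested along their own curves. The Gevrey classes of Beurling type are not among them.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out which notions of regularity admit a convenient calculus. Since the work of Fr\"olicher, Kriegl, and Michor \cite{FK88,KM97} one means by this a class $\cC$ of mappings which is stable under composition, whose function spaces are convenient vector spaces with a uniform boundedness principle, and which obeys the exponential law
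\[
\cC(U\times V)=\cC(U,\cC(V)).
\]
Such calculi were found one after the other: for $C^\infty$, see \cite{FK88}, for the real analytic class $C^\om$ \cite{KM90}, for log-convex Denjoy--Carleman classes of moderate growth \cite{KMRc,KMRq,KMRu}, and for classes $\cE^{[\fM]}$ given by suitable weight matrices \cite{Schindl15}. Weight matrices were introduced by Rainer and Schindl \cite{RS14}, who were led by this program to characterize when $\cE^{[\fM]}$ is stable under composition. In these papers necessary conditions are obtained within a family of classes whose form is prescribed in advance.

We prescribe no form. We assume neither differentiability nor any countability property of the function spaces, but only that $\cC$ lies between $C^\om$ and the class of locally H\"older functions of unspecified exponent; the axioms are listed in \ref{ssec:axioms}. Let $E_k(f;K)$ be the distance on a box $K$ from $f$ to the polynomials of degree at most $k$. For a concave weight $\om(t)=o(t)$ put
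\[
\cB^\om(U):=\big\{f : E_k(f;K)=O(e^{-m\om(k)}) \text{ for all boxes } K\subseteq U \text{ and all } m>0\big\}.
\]
We prove that \emph{the convenient calculi are exactly the intersections $\cB^W=\bigcap_{\om\in W}\cB^\om$, where $W$ is a set of concave weights subject to two explicit conditions}, see Theorem~\ref{thm:main}. For smooth functions these conditions disappear: \emph{the smooth convenient calculi are exactly the intersections of arbitrary families of classes $\cB^\om$ with $\om(t)\ge\log(1+t)$}, see Theorem~\ref{thm:smooth}. These $\cB^\om$ are the classes of Beurling and Bj\"orck \cite{Beurling61,Bjorck66}, written in a way that needs no cutoff functions. Roumieu classes and $C^\om$ appear as uncountable intersections. It follows that every smooth convenient calculus is stable under inverse mappings and flows; for weight matrices compare \cite{RS16}. There are non-smooth calculi as well, the largest being the H\"older class itself. Every calculus extends to a cartesian closed category of mappings between convenient vector spaces, see Theorem~\ref{thm:ccc}.

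The calculi for $C^\infty$ and $C^\om$ were built on the fact that regularity can be tested along curves \cite{Boman67,BS71}. This remains true for non-quasianalytic Denjoy--Carleman classes of Roumieu type \cite{Boman67,KMRc}, and it fails for the quasianalytic Denjoy--Carleman and Braun--Meise--Taylor classes strictly containing $C^\om$, by Jaffe \cite{Jaffe16} and Rainer \cite{Rainer18}. In Theorem~\ref{thm:curves} we decide the question for every smooth calculus. Non-quasianalyticity is not enough: \emph{Boman's theorem fails in every Gevrey class of Beurling type}, see Corollary~\ref{cor:classical}. To our knowledge this has not been observed before.

The convexity of $t\mapsto\om(e^t)$, which ties a weight to bounds on derivatives \cite{BMT90}, plays no role in the classification. That it is a real restriction on weights is known from \cite{Franken94,Schindl25}. Accordingly, weight matrices do not exhaust the smooth calculi. In Theorem~\ref{thm:exotic} we construct a smooth calculus in which the theorems of Borel and Boman hold, although a function on a connected set is determined by its values on any set of positive measure.

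The description of regularity by polynomial approximation goes back to Bernstein; see \cite{BG71,Petzsche84} for ultradifferentiable functions, and \cite{Plesniak72,BNS04} for superposition and flatness in Bernstein's quasianalytic classes. The link between composition and concave weights is due to Fern\'andez and Galbis \cite{FG06}, see also \cite[Section~6]{RS14}. We borrow the use of exponentials as test functions from \cite{Bruna80} and the use of a geometric series with positive terms from \cite{Siddiqi90,RS14}. The idea of placing singularities along an arc which curves cannot follow is Jaffe's.

The classes $\cB^W$ are introduced in Section~\ref{sec:classes} and shown to be convenient calculi in Section~\ref{sec:suff}. Section~\ref{sec:class} contains the proof that there are no others. Curves are treated in Section~\ref{sec:curves}, and examples in Section~\ref{sec:ex}.

\subsection*{Notation and conventions}
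We write $|x|$ for the maximum norm on $\C^n$ and $\|f\|_K:=\sup_K|f|$. A \emph{box} is a product of non-degenerate compact intervals. Functions on $\T^n=(\R/2\pi\Z)^n$ are identified with periodic functions on $\R^n$; their Fourier coefficients are $\hat f(\xi)$, and $e_\xi(x):=e^{i\xi\cdot x}$. The \emph{degree} of an algebraic or trigonometric polynomial is the largest of its degrees in the single variables. Increasing means non-decreasing. A function is \emph{locally H\"older} if each point has a neighborhood on which it is H\"older continuous with some positive exponent. A complex or vector valued function belongs to a class if its real components do. A class of smooth functions is \emph{quasianalytic} if its germs are determined by their Taylor series.

A locally convex space $E$ is \emph{convenient} if each bounded set lies in a \emph{Banach disk}, i.e., in a bounded absolutely convex set $B$ whose span $E_B$, normed by the Minkowski functional, is complete. The space of bounded linear functionals is $E'$; we extend them complex linearly when needed. A subset of $E$ is bounded if and only if each $\ell\in E'$ is bounded on it. The letters $C,c$ denote positive constants which may change from line to line.

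\section{Weights, rates, and the classes \texorpdfstring{$\cB^W$}{BW}}\label{sec:classes}

\subsection{Best approximation}
The facts in this subsection are classical, cf.\ \cite{Timan63}. For a box $K\subseteq\R^n$ and $t\ge0$ let $E_t(f;K):=\inf\|f-P\|_K$, where $P$ runs over the polynomials of degree at most $t$. For $f$ on $\T^n$ define $E_t(f)$ in the same way with trigonometric polynomials. If $K=\prod_i[c_i-r_i,c_i+r_i]$ and $\ka_K(\theta):=(c_i+r_i\cos\theta_i)_i$, then
\[
E_t(f;K)=E_t(f\o\ka_K).
\]
The map $\ka_K$ has a real analytic right inverse on the interior of $K$.

For $k\in\N_{>0}$ let $V_k$ be the product of the de la Vall\'ee Poussin kernels in the $n$ variables. It has degree less than $2k$, its Fourier coefficients lie in $[0,1]$, its $L^1$-norm is at most $3^n$, and $V_k*P=P$ if $\deg P\le k$. Hence $\|f-V_k*f\|_{\T^n}\le(1+3^n)E_k(f)$.

If $L_0$ is a compact subset of the interior of a box $L$, Bernstein's inequality reads
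\begin{equation}\label{eq:Bern}
|P(z)|\le\|P\|_L\,e^{Ct\dist(z,L_0)},\qquad z\in\C^n,\ \deg P\le t,
\end{equation}
with $C=C(L,L_0)$. It also holds for trigonometric polynomials, with $L=L_0=\R^n$. If $h$ is periodic, holomorphic, and bounded by $M$ on the strip $|\operatorname{Im}z|\le\eta\le1$, then $|\hat h(\xi)|\le Me^{-\eta\sum|\xi_i|}$, whence
\begin{equation}\label{eq:strip}
E_t(h)\le CM\eta^{-n}e^{-\eta t/2}.
\end{equation}

\subsection{Weights and rates}
A \emph{weight} is a concave, increasing, unbounded function $\om:[0,\infty)\to[0,\infty)$ with $\om(t)=o(t)$ as $t\to\infty$. Weights are subadditive, and $\om(\la t)\le\la\om(t)$ for $\la\ge1$. For a non-empty set $W$ of weights and open $U\subseteq\R^n$ let $\cB^W(U)$ be the space of all $f:U\to\R$ for which the seminorms
\[
\|f\|_{K,m\om}:=\max\Big\{\|f\|_K,\ \sup_{k\in\N}e^{m\om(k)}E_k(f;K)\Big\}
\]
are finite for all boxes $K\subseteq U$, all $\om\in W$, and all $m>0$. It is a complete locally convex space of continuous functions. If $W=\{\om\}$ we get the Fr\'echet space $\cB^\om(U)$.

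It is often easier to count the degree needed for a given accuracy. A \emph{rate} is an increasing function $d:\N_{>0}\to[1,\infty)$. It is \emph{regular} if $d(s)/s$ is increasing. Each rate $d$ has the regular majorant $d^\sharp(s):=s\max_{r\le s}d(r)/r$. We say that \emph{$f$ has the rate $d$ on $K$} if
\[
E_{d(s)}(f;K)\le e^{-s}\quad\text{ for all } s,
\]
and likewise on $\T^n$. If only $E_{d(s)}(f;K)\le Ce^{-s/a}$ for large $s$, where $a\in\N_{>0}$, then $f$ has the rate $d(as+b)$ for some $b\in\N$. We put
\[
D(W):=\{d \text{ rate}: \om(d(s))=o(s) \text{ for all } \om\in W\}.
\]

\begin{lemma}\label{lem:rates}
Let $\cF$ be a uniformly bounded set of functions on a box $K$.
\begin{enumerate}[$(1)$]
\item For each weight $\om$ and each rate $d$ we have $\varlimsup\om(d^\sharp(s))/s=\varlimsup\om(d(s))/s$. The set $D(W)$ contains the rate $s$ and is stable under sums, under passing to smaller rates, and under $d\mapsto d(2s)$ and $d\mapsto d^\sharp$.
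\item If $\cF$ is bounded for $\|\cdot\|_{K,m\om}$, then its least common rate $d$ satisfies $\varlimsup\om(d(s))/s\le1/m$.
\item $\cF$ is bounded for all $\|\cdot\|_{K,m\om}$, $\om\in W$, $m>0$, if and only if it has a common rate in $D(W)$. The same holds on $\T^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $r_0$ and write $d^\sharp(s)=sd(r)/r$ with $r\le s$. If $r\ge r_0$, then $\om(d^\sharp(s))/s\le\om(d(r))/r$. Otherwise $\om(d^\sharp(s))\le\om(sd(r_0))=o(s)$. This gives the equality, and the rest is clear.

(2) The least common rate is integer valued. If $d(s)>1$, then $e^{-s}<Ce^{-m\om(d(s)-1)}$, and $\om(d(s))\le\om(d(s)-1)+\om(1)$.

(3) One direction follows from (2). Let $d\in D(W)$ be a common rate; we may assume that it is unbounded. For $d(s)\le k<d(s+1)$ we have $e^{m\om(k)}E_k(f;K)\le e^{m\om(d(s+1))-s}$, which is bounded.
\end{proof}

The next lemma replaces partitions of unity.

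\begin{lemma}\label{lem:local}
Let the box $K$ be covered by the interiors of boxes $K_1,\dots,K_p$. There is $A>0$ such that for all bounded $f$ on $K':=\bigcup K_i$ and all $k\in\N_{>0}$
\[
E_{Ak}(f;K)\le\max_iE_k(f;K_i)+Ae^{-k}\|f\|_{K'}.
\]
In particular, $\cB^W$ is a sheaf.
\end{lemma}

\begin{proof}
Partition $K$ into sets $Z_i$ with positive distance from $K\setminus K_i$. Let $\chi_i$ be the Bernstein polynomial on $K$ of degree $Nk$ of the indicator function of $Z_i$. Then $\chi_i\ge0$ on $K$ and $\sum\chi_i=1$. Hoeffding's inequality for the binomial distribution gives $\chi_i\le2ne^{-cNk}$ on $K\setminus K_i$. Let $P_i$ be a best approximation of degree at most $k$ to $f$ on $K_i$. By \eqref{eq:Bern}, $|f-P_i|\le3e^{Ck}\|f\|_{K'}$ on $K$. Now use $|f-\sum\chi_iP_i|\le\sum\chi_i|f-P_i|$ and choose $N$ with $cN\ge C+1$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $F$ be bounded on a product $K\times L$ of boxes. If all the functions $F(\cdot,y)$ and $F(x,\cdot)$ have the rate $d$, then $E_{2d(s)}(F;K\times L)\le Ce^{-s}$.
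\end{lemma}

\begin{proof}
The functions $F(x,\cdot)$ form a totally bounded, hence equicontinuous, subset of $C^0(L)$. So $F$ is continuous. Pull back by $\ka_{K\times L}$, and let $S$ and $T$ be the convolutions with $V_{\lfloor d(s)\rfloor}$ in the two groups of variables. Then $F-STF=(F-SF)+S(F-TF)$ is bounded by $Ce^{-s}$.
\end{proof}

\begin{lemma}\label{lem:hol}
Let $f$ have the regular rate $d$ on a box $L$, and let $L_0$ be a compact subset of the interior of $L$. Choose polynomials $P_s$ with $\deg P_s\le d(s)$ and $\|f-P_s\|_L\le e^{-s}$, and put $P_0:=0$. There is $c=c(L,L_0)>0$ such that on
$N_s:=\{z\in\C^n:\dist(z,L_0)\le cs/d(s)\}$ we have, for all multi-indices $\be$,
\[
|\p^\be(P_r-P_{r-1})|\le C_\be(1+\|f\|_L)\,d(r)^{|\be|}e^{-r/2},\qquad 1\le r\le s,
\]
where $|\be|$ is the order of $\p^\be$. The same holds on $\T^n$, with $L=L_0=\R^n$.
\end{lemma}

\begin{proof}
We have $\|P_r-P_{r-1}\|_L\le C(1+\|f\|_L)e^{-r}$. By regularity, the polydisk of radius $1/d(r)$ about a point of $N_s$ stays within distance $(cr+1)/d(r)$ of $L_0$. Apply \eqref{eq:Bern} and Cauchy's estimates, with $c$ small.
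\end{proof}

We call the $P_s$ \emph{approximants} of $f$. The lemma has three consequences in the interior of $L$. If $\log d(s)=O(s)$, then $f$ is locally H\"older, since $|f(x)-f(y)|\le2e^{-s}+Ce^{Cs}|x-y|$ for all $s$. If $d(s)=O(s)$, then $f$ is real analytic. If $\log d(s)=o(s)$, then $f$ is smooth and
\begin{equation}\label{eq:smooth}
\|\p^\be P_s\|_{N_s}\le C_\be,\qquad\|\p^\be(f-P_s)\|_{L_0}\le C_\be e^{-s/3}.
\end{equation}
Conversely, H\"older, real analytic, and smooth functions have rates of the respective growth, by the theorems of Jackson and Bernstein.

\section{Composition and the exponential law for \texorpdfstring{$\cB^W$}{BW}}\label{sec:suff}

\subsection{Convenient calculi}\label{ssec:axioms}
Suppose that for each $n\ge1$ and each open $U\subseteq\R^n$ we are given a convenient vector space $\cC(U)$ of locally H\"older real functions on $U$. A mapping $p:U\to E$ into a convenient vector space is a \emph{plot} if $\ell\o p\in\cC(U)$ for all $\ell\in E'$. We call $\cC$ a \emph{convenient calculus} if the following holds.
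\begin{enumerate}[(C1)]
\item $\cC$ is a sheaf and contains $C^\om$.
\item If $g:U\to V$ has its components in $\cC(U)$ and $f\in\cC(V)$, then $f\o g\in\cC(U)$.
\item The point evaluations on $\cC(U)$ are bounded. A linear mapping from a Banach space to $\cC(U)$ is bounded if its composites with all point evaluations are bounded.
\item A function $F$ on $U\times V$ belongs to $\cC(U\times V)$ if and only if $F^\vee:x\mapsto F(x,\cdot)$ is a plot $U\to\cC(V)$.
\end{enumerate}
The calculus is \emph{smooth} if $\cC\subseteq C^\infty$. The uniform boundedness principle (C3) implies that the bounded sets of $\cC(U)$ are determined by the set $\cC(U)$. As usual, we do not distinguish topologies with the same bounded sets. For the known calculi, (C3) and (C4) are the basic theorems of the theory, see e.g.\ \cite[Sections 5 and 6]{KMRu}.

\subsection{Admissible sets of weights}
A non-empty set $W$ of weights is \emph{admissible} if each $d\in D(W)$ satisfies
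\begin{enumerate}[(W1)]
\item $\log d(s)=O(s)$,
\item $d^\o\in D(W)$, where $d^\o(s):=d(s)\max_{r\le s}e^{1-r}d(r)$.
\end{enumerate}
If some $\om\in W$ satisfies $\om(t)\ge\log(1+t)$, then $\log d(s)=o(s)$ and $d^\o=O(d)$ for all $d\in D(W)$. So such a set is always admissible, and $\cB^W\subseteq C^\infty$.

\begin{proposition}\label{prop:comp}
Let $K\subseteq\R^n$ and $L\subseteq\R^q$ be boxes, let $L_0$ be a compact subset of the interior of $L$, and let $g:K\to L_0$. Let $f:L\to\R$ satisfy $|f|\le M$ and $|f(x)-f(y)|\le M|x-y|^\al$, where $0<\al\le1$. Assume that $f$ and the components of $g$ have a regular rate $d$ with $\log d(s)=O(s)$. Then
\[
E_{Ad(s)\La(s)}(f\o g;K)\le Ae^{-\al s},\quad\text{ where }\quad\La(s):=1+\sum_{r\le s}d(r)e^{-r/2}
\]
and $A$ depends only on $n$, $L$, $L_0$, $M$, $\al$, and $d$.
\end{proposition}

\begin{proof}
Let $L_1$ be a compact neighborhood of $L_0$ in the interior of $L$. Let $P_s$ be approximants of $f$, and $Q_s$ trigonometric approximants of $\ga:=g\o\ka_K$. For large $s$ we have $Q_s(\R^n)\subseteq L_1$ and $|f\o\ga-P_s\o Q_s|\le Ce^{-\al s}$ on $\R^n$.

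By Lemma~\ref{lem:hol}, the first derivatives of $Q_s$ are bounded by $C\La(s)$ on a strip of width $cs/d(s)$. So for small $c'>0$ the strip of width $\eta_s:=c's/(d(s)\La(s))$ is mapped by $Q_s$ into the neighborhood $N_s$ of $L_1$, where $|P_s|\le C$. By \eqref{eq:strip},
\[
E_{Ad(s)\La(s)}(P_s\o Q_s)\le C\eta_s^{-n}e^{-Ac's/2}.
\]
Since $\log(1/\eta_s)=O(s)$, this is at most $e^{-s}$ if $A$ is large.
\end{proof}

\subsection{A criterion for plots}\label{ssec:plots}
Let $\cM(K,m\om)$ consist of the point masses $\de_x$, $x\in K$, and of the measures $e^{m\om(k)}\mu_0$, where $k\in\N$ and $\mu_0$ is a signed measure of norm at most $1$ with finite support in $K$ which annihilates the polynomials of degree at most $k$. For every function $f$ on $K$,
\begin{equation}\label{eq:dual}
\|f\|_{K,m\om}=\sup\{|\mu(f)|:\mu\in\cM(K,m\om)\}.
\end{equation}
Indeed, by compactness in the space of polynomials, $E_k(f;K)$ is the supremum of the errors of best approximation on the finite subsets of $K$, and on a finite set we can use duality. Consequently, \emph{$p:U\to E$ is a plot for $\cB^W$ if and only if all the sets $\{\mu(p):\mu\in\cM(K,m\om)\}$ are bounded in $E$.}

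\begin{theorem}\label{thm:suff}
If $W$ is admissible, then $\cB^W$ is a convenient calculus.
\end{theorem}

\begin{proof}
By (W1) the functions in $\cB^W$ are locally H\"older. Axiom (C1) follows from Lemma~\ref{lem:local}, since real analytic functions have rates $O(s)$. Axiom (C3) follows from \eqref{eq:dual} and the Banach--Steinhaus theorem.

(C2) The assertion is local. By Proposition~\ref{prop:comp} it suffices to show that $d\La\in D(W)$ if $d\in D(W)$. Put $d_1(s):=d(4s)$. Then
\[
\La(s)\le C\max_{r\le s}d(r)e^{-r/4}\le C\max_{r\le s}e^{1-r}d_1(r),
\]
so $d\La\le Cd_1^\o$, and (W2) applies.

(C4) Let $K\subseteq U$ and $L\subseteq V$ be boxes. Suppose that $F^\vee$ is a plot. By \ref{ssec:plots} the sets $\{\mu(F^\vee):\mu\in\cM(K,m\om)\}$ are bounded in $\cB^W(V)$. Taking point masses for $\mu$, we see that the $F(x,\cdot)$, $x\in K$, have a common rate in $D(W)$ on $L$. Taking the supremum norm on $L$ and using \eqref{eq:dual}, we see that the $F(\cdot,y)$, $y\in L$, have a common rate in $D(W)$ on $K$. Lemma~\ref{lem:sep} gives $F\in\cB^W(U\times V)$.

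Conversely, let $F\in\cB^W(U\times V)$. Clearly $F^\vee(K)$ is bounded in $\cB^W(V)$. Let $\mu=e^{m\om(k)}\mu_0$ be as in \ref{ssec:plots} and put $h:=\mu_0(F^\vee)$. If $P$ is a polynomial of degree at most $i$, then so is $\mu_0(P^\vee)$, and the latter vanishes if $i\le k$. Thus
\[
\|h\|_L\le E_k(F;K\times L),\qquad E_j(h;L)\le E_{\max\{j,k\}}(F;K\times L).
\]
For $\om'\in W$ and $m'>0$ we obtain
\[
\|\mu(F^\vee)\|_{L,m'\om'}\le\sup_ie^{m\om(i)+m'\om'(i)}E_i(F;K\times L)\le\|F\|_{K\times L,2m\om}+\|F\|_{K\times L,2m'\om'}.
\]
So $F^\vee$ is a plot.
\end{proof}

\subsection{Infinite dimensions}
Let $\cC=\cB^W$ with $W$ admissible, let $E$ and $F$ be convenient vector spaces, and let $U\subseteq E$. Define $\cC(U,F)$ as the space of all $f:U\to F$ such that $f\o p$ is a plot for each plot $p:V\to E$ with values in $U$. We give it the initial structure with respect to the mappings
\begin{equation}\label{eq:initial}
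f\mapsto\ell\o f\o p\in\cC(V),\qquad\ell\in F'.
\end{equation}
These mappings $f$ form a category which contains the bounded linear mappings. By (C2) and (C3), we recover $\cC(U)$ if $U\subseteq\R^n$ is open and $F=\R$. The space $\cC(U,F)$ is convenient, since a Mackey--Cauchy sequence converges pointwise in $F$ and its images under \eqref{eq:initial} converge. For $\cC=C^\infty$ and $c^\infty$-open $U$ this is the calculus of \cite{KM97}. All our plots are finite dimensional, and we do not claim that the extension agrees with the one based on Banach plots in \cite{KMRu}.

\begin{theorem}\label{thm:ccc}
For subsets $U_1,U_2$ of convenient vector spaces, $f\mapsto f^\vee$ is a bornological isomorphism $\cC(U_1\times U_2,F)\cong\cC(U_1,\cC(U_2,F))$.
\end{theorem}

\begin{proof}
A plot in $U_1\times U_2$ is the restriction to the diagonal of a product $p_1\times p_2$ of plots $p_i:V_i\to U_i$, and such products are plots. So $f$ is of class $\cC$ if and only if all $\ell\o f\o(p_1\times p_2)$ belong to $\cC(V_1\times V_2)$. By (C4) this means that all the mappings $x\mapsto\ell\o f^\vee(p_1(x))\o p_2$ are plots in $\cC(V_2)$. Constant mappings are plots, and the mappings \eqref{eq:initial} detect bounded sets. So, by \ref{ssec:plots}, the last condition says that $f^\vee$ has values in $\cC(U_2,F)$ and that all $f^\vee\o p_1$ are plots. Both spaces inherit the uniform boundedness principle for point evaluations from (C3). Hence the bijection is bounded in both directions.
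\end{proof}

\section{Classification of convenient calculi}\label{sec:class}

\begin{theorem}\label{thm:main}
For a class of functions $\cC$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\cC$ is a convenient calculus.
\item $\cC=\cB^W$ for an admissible set of weights $W$.
\end{enumerate}
For admissible $W,W'$ we have $\cB^W\subseteq\cB^{W'}$ if and only if $D(W)\subseteq D(W')$.
\end{theorem}

The implication $(2)\Rightarrow(1)$ is Theorem~\ref{thm:suff}. For the converse we fix a convenient calculus $\cC$ and write $\cC(\T^n)$ for the periodic functions in $\cC(\R^n)$. The weights will come from the growth of the functionals $\ell\in\cC(\R^n)'$, which we measure by
\begin{align*}
u_\ell(t)&:=\sup\{|\ell(e_\eta)|:\eta\in\R^n,\ |\eta|\le t\},\\
w_\ell(t)&:=\sup\{|\ell(P)|:P \text{ real trigonometric polynomial},\ \deg P\le t,\ |P|\le1\}.
\end{align*}
By (C4) the function $\eta\mapsto\ell(e_\eta)$ is continuous, so $u_\ell$ is finite. Parseval's identity gives
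\begin{equation}\label{eq:uw}
w_\ell(t)\le(2t+1)^{n/2}u_\ell(t).
\end{equation}
The proof is divided into five claims and completed in \ref{ssec:end}.

\begin{claim}\label{cl:bdd}
We have:
\begin{enumerate}[$(1)$]
\item Pullback by a mapping of class $\cC$ is a bounded linear operator. Bounded subsets of $\cC(V)$ are uniformly bounded on compact sets.
\item For compact $L\subseteq V$, the mapping $(F,\mu)\mapsto\int F(\cdot,y)\,d\mu(y)$ is bounded from $\cC(U\times V)\times C^0(L)'$ to $\cC(U)$.
\item For $\ell\in\cC(\R^n)'$ and $m\in\N_{>0}$ there is $\ell_m\in\cC(\R^{mn})'$ with $u_\ell^m\le u_{\ell_m}$ and $w_\ell^m\le w_{\ell_m}$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Restrict to a Banach disk and use (C3), respectively the Banach--Steinhaus theorem.

(2) By (1) each measure $\mu$ on $L$ lies in $\cC(V)'$, so the mapping is well defined by (C4). It is separately bounded by (C3), hence bounded by the Banach--Steinhaus theorem.

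(3) By (C4) and (C3), the operator $F\mapsto\ell\o F^\vee$ is bounded from $\cC(\R^{mn}\times\R^n)$ to $\cC(\R^{mn})$. Put $\ell_1:=\ell$ and $\ell_{m+1}(F):=\ell_m(\ell\o F^\vee)$. Then $\ell_m(g\otimes\dots\otimes g)=\ell(g)^m$.
\end{proof}

\begin{claim}\label{cl:exp}
If $f\in\cC(\T^p)$, then $\{\hat f(\xi)e_\eta:\xi\in\Z^p,\ \eta\in\R^n,\ |\eta|\le|\xi|\}$ is bounded in $\cC(\R^n)$. Consequently, $|\hat f(\xi)|\,u_\ell(|\xi|)^m$ is bounded in $\xi$, for all $\ell$ and $m$.
\end{claim}

\begin{proof}
The function $f(y+Ax)$ is of class $\cC$ in $x\in\R^n$, $y\in\R^p$, and the $p\times n$ matrix $A$. Integration against $(2\pi)^{-p}e_{-\xi}(y)\,dy$ over $[0,2\pi]^p$ gives $\hat f(\xi)e^{i\xi\cdot Ax}$. By Claim~\ref{cl:bdd}(2) these functions form a bounded set, if the entries of $A$ stay in $[-1,1]$. Every $\eta$ with $|\eta|\le|\xi|$ equals $A^T\xi$ for such a matrix. The last assertion follows from Claim~\ref{cl:bdd}(3).
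\end{proof}

We want to replace $u_\ell$ by $w_\ell$. For smooth $f$ the polynomial factor in \eqref{eq:uw} is harmless. In general we remove it by using composition to amplify small oscillations. Call a sequence $k_j\to\infty$ \emph{rough} if $u_\ell(k_j)=O(k_j^\de)$ for all $n$, all $\ell\in\cC(\R^n)'$, and all $\de>0$.

\begin{claim}\label{cl:amp}
If $(k_j)$ is rough, then $w_\ell(k_j)=O(k_j^\de)$ for all $\ell$ and all $\de>0$.
\end{claim}

\begin{proof}
Subsequences of a rough sequence $(k_j)$ are rough. So are sequences $(k_j')$ with $k_j\le k_j'\le Ak_j$, because $u_\ell(At)=u_{\ell'}(t)$ for $\ell'(g):=\ell(g(A\,\cdot))$.

Let $\ga_n$ be the infimum of all $\be\ge0$ such that $w_\ell(k_j)=O(k_j^\be)$ for all rough sequences and all $\ell\in\cC(\R^n)'$. By \eqref{eq:uw}, $\ga_n\le n/2$. We shall prove
\begin{equation}\label{eq:amp}
\ga_n\le\max\{\ga_{n+1},1\}-1.
\end{equation}
This implies the claim: if $\ga_n>0$, then \eqref{eq:amp} gives $\ga_{n+i}\ge i$ for all $i$, which is impossible for $i>n$.

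Let $\be>\max\{\ga_{n+1},1\}$, $\de>0$, and $\ell\in\cC(\R^n)'$, and let $(k_j)$ be rough. We must show $w_\ell(k_j)=O(k_j^{\be-1+\de})$. After rounding up, the $k_j$ are powers of $2$. It suffices to find in each subsequence a further subsequence with this bound, so we may assume $k_1\ge2$ and $k_j\ge k_{j-1}^2$.

Let $M_j$ be the norm of the functional $\nu_j(h):=\ell(V_{k_j}*h)$ on the real space $C^0(\T^n)$. Then $w_\ell(k_j)\le M_j$. Choose $h_j$ with $|h_j|\le1$ and $\nu_j(h_j)\ge M_j/2$, and put $P_j:=V_{2k_j}*h_j$. Then $\deg P_j\le4k_j$, $|P_j|\le3^n$, and $\nu_j(P_j)=\nu_j(h_j)$. Fix an integer $r>\max\{2\be,4\}$ and set
\[
G(x,t):=\sum_jk_j^{-\be}P_j(x)\sin^r(k_jt).
\]
The sequence $(rk_j)$ is rough. So for $\ga_{n+1}<\be'<\be$ the functions $k_j^{-\be'}P_j(x)\sin^r(k_jt)$ lie in a Banach disk of $\cC(\R^{n+1})$, and hence $G\in\cC(\R^{n+1})$.

At $t_j:=\pi/(2k_j)$ the terms of index greater than $j$ vanish, and those of index less than $j$ add up to $O((k_{j-1}/k_j)^r)=O(k_j^{-r/2})$. Thus $G(\cdot,t_j)=k_j^{-\be}(P_j+o(1))$ uniformly, and since $\be>1$,
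\begin{equation}\label{eq:sin}
\sin(k_jG(\cdot,t_j))=k_j^{1-\be}(P_j+o(1)).
\end{equation}
By roughness, the functions $k_j^{-\de}\sin(k_j\,\cdot)$ are bounded in $\cC(\R)$. Pull them back by $(x,y,t)\mapsto G(x-y,t)$ and integrate against $V_{k_j}(y)\,dy\otimes\de_{t_j}$. By Claim~\ref{cl:bdd}, the sequence $k_j^{-\de}V_{k_j}*\sin(k_jG(\cdot,t_j))$ is bounded in $\cC(\R^n)$. Applying $\ell$ and using \eqref{eq:sin}, we find that $k_j^{1-\be-\de}M_j$ is bounded. This proves \eqref{eq:amp}.
\end{proof}

\begin{claim}\label{cl:key}
If $f\in\cC(\T^p)$, then $|\hat f(\xi)|\,w_\ell(|\xi|)^m$ is bounded in $\xi$, for all $n$, all $\ell\in\cC(\R^n)'$, and all $m\in\N$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:bdd}(3) we may assume $m=1$. Suppose that $|\hat f(\xi_j)|\,w_\ell(k_j)\to\infty$, where $k_j:=|\xi_j|$. If $|\hat f(\xi_j)|\le k_j^{-n}$, then by \eqref{eq:uw}
\[
|\hat f(\xi_j)|\,w_\ell(k_j)\le C|\hat f(\xi_j)|^{1/2}u_\ell(k_j),
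\]
which is bounded by Claim~\ref{cl:exp}. So $|\hat f(\xi_j)|>k_j^{-n}$ for large $j$, and then $(k_j)$ is rough, again by Claim~\ref{cl:exp}. Since $f$ is H\"older, $|\hat f(\xi_j)|=O(k_j^{-\al})$ for some $\al>0$. This contradicts Claim~\ref{cl:amp}.
\end{proof}

To pass from Fourier coefficients to best approximation we use the following observation. Let $f$ be $\al$-H\"older on $\T^p$, let $\om$ be a weight, and let $N\ge0$. Then
\begin{equation}\label{eq:interp}
\forall m:\ \hat f(\xi)=O(|\xi|^Ne^{-m\om(|\xi|)})\quad\Longrightarrow\quad\forall m:\ E_k(f)=O(e^{-m\om(k)}).
\end{equation}
Indeed, truncation of $V_J*f$ at degree $k$ gives $E_k(f)\le CJ^{-\al}+C_mJ^{N+p}e^{-m\om(k)}$ for all $J\in\N_{>0}$, and we take $J:=\lceil e^{m\om(k)/(N+p+\al)}\rceil$.

\begin{claim}\label{cl:concave}
For each $\ell\in\cC(\R^n)'$ there is a weight $\om_\ell$ with $w_\ell\le e^{\om_\ell}$ such that $E_k(f)=O(e^{-m\om_\ell(k)})$ for all $p$, all $f\in\cC(\T^p)$, and all $m$.
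\end{claim}

\begin{proof}
Put $\la:=\log(1+w_\ell)$ and $\si(k):=\sup_{q\in\N_{>0}}\la(qk)/q$. For $f\in\cC(\T^p)$ let $b_k:=\max_{|\xi|=k}|\hat f(\xi)|$. By Claim~\ref{cl:exp} the functions $b_ke_k$ are bounded in $\cC(\R)$, so
\[
g:=c\sum_{k\ge1}k^{-2}b_ke_k
\]
is of class $\cC$. Choose $c>0$ so that $|g|\le1/2$. Then $h:=1/(1-g)=\sum_qg^q$ is of class $\cC$. All coefficients are non-negative, so $\hat h(qk)\ge(ck^{-2}b_k)^q$. Claim~\ref{cl:key} gives $\hat h(qk)e^{m\la(qk)}\le C_m$, where we may take $C_m\ge1$. Taking $q$th roots and the supremum over $q$, we get
\begin{equation}\label{eq:sigma}
cb_k\le C_mk^2e^{-m\si(k)}.
\end{equation}
For the real analytic function with $\hat f(k)=e^{-|k|}$ this shows that $\si$ is finite and $\si(k)=o(k)$. Define
\[
\om_\ell(t):=\inf_{k\ge1}\Big(1+\frac tk\Big)\si(k)+\log(1+\log(1+t)).
\]
This function is concave, increasing, and unbounded, and $\om_\ell(k)\le2\si(k)+\log(1+\log(1+k))$. So it is a weight. It majorizes $\la$, since $\la(t)\le\la(qk)\le q\si(k)$ for $q=\lfloor t/k\rfloor+1$. Finally, \eqref{eq:sigma} gives $b_k=O(k^3e^{-m\om_\ell(k)})$ for all $m$, and \eqref{eq:interp} applies.
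\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{ssec:end}
$(1)\Rightarrow(2)$ Let $W$ be the set of all $\om_\ell$, in all dimensions. By Claim~\ref{cl:concave} and Lemma~\ref{lem:rates}, each $f\in\cC(\T^n)$ has a rate in $D(W)$ on $\T^n$. Conversely, let a periodic function $f$ have a rate $d\in D(W)$, with approximants $P_s$. For $\ell\in\cC(\R^n)'$ we have
\[
|\ell(P_s-P_{s-1})|\le Ce^{-s+\om_\ell(d(s))}=O(e^{-s/2}).
\]
So the $e^{s/2}(P_s-P_{s-1})$ lie in a Banach disk, and $f=\sum_s(P_s-P_{s-1})\in\cC(\T^n)$. By (C1) and (C2), a function $f$ on $U$ belongs to $\cC(U)$ if and only if $f\o\ka_K\in\cC(\T^n)$ for all boxes $K\subseteq U$. Therefore $\cC=\cB^W$.

We show that $W$ is admissible. Let $d\in D(W)$; we may assume that it is integer valued. The function
\begin{equation}\label{eq:gd}
g_d(x):=\sum_{s\ge1}e^{-s}\cos(d(s)x)\quad\text{ has the rate $d$ and satisfies }\quad\hat g_d(d(s))\ge e^{-s}/2.
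\end{equation}
So $g_d$ belongs to $\cC$ and is H\"older, which gives (W1).

The sequence $e^{-s}e_{d(s)}$ is bounded in $\cC(\R)$. Hence so is its pullback $e^{-s}h_s$, where $h_s:=\exp(id(s)g_d)$. The Banach--Steinhaus theorem, applied on the periodic functions in the span of a Banach disk, yields $E_k(h_s)\le C_{m,\om}e^{s-m\om(k)}$ for $\om\in W$ and all $m$. Let $k(s)$ be the least integer $k\ge d(s)$ with $E_k(h_s)\le1/8$. Then $\om(k(s))=o(s)$ for all $\om\in W$.

Put $y_s:=1/(4k(s))$. By Bernstein's inequality for the derivative of a trigonometric polynomial, $|h_s(x+y)-h_s(x)|<1$ for $0\le y\le y_s$. By continuity in $y$ it follows that $|g_d(x+y_s)-g_d(x)|\le2/d(s)$ for all $x$. For $r\le s$, the Fourier coefficient of this difference at $d(r)$ gives
\[
\frac2{d(s)}\ge\frac{e^{-r}}2\,|e^{id(r)y_s}-1|\ge\frac{e^{-r}d(r)}{16k(s)}.
\]
Thus $d^\o(s)\le32e\,k(s)$, and (W2) holds. By Theorem~\ref{thm:suff} and (C3), the spaces $\cC(U)$ and $\cB^W(U)$ have the same bounded sets.

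The last assertion of the theorem follows from Lemma~\ref{lem:rates} and the next lemma. Indeed, together with \eqref{eq:gd} the latter shows that an integer valued rate $d$ lies in $D(W)$ if and only if $g_d\in\cB^W(\R)$. \qed

\begin{lemma}\label{lem:periodic}
Let $W$ be admissible. For a function $f$ on $\T^n$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $f\in\cB^W(\R^n)$.
\item $f$ is H\"older and $\hat f(\xi)=O(e^{-m\om(|\xi|)})$ for all $\om\in W$ and $m>0$.
\item $f$ has a rate in $D(W)$ on $\T^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$ By Claim~\ref{cl:exp} the functions $\hat f(\xi)\cos(|\xi|x)$ are bounded in $\cB^W(\R)$, and $E_{k-1}(\cos kx;[0,\pi])=1$ by the alternation theorem.

$(2)\Rightarrow(3)$ This is \eqref{eq:interp}.

$(3)\Rightarrow(1)$ Let $P$ be a trigonometric polynomial of degree at most $t$ with $|P|\le1$. By \eqref{eq:Bern} and \eqref{eq:strip} with $\eta=1$, we have $E_k(P;K)=E_k(P\o\ka_K)\le Ce^{Ct-k/2}$. Since also $E_k(P;K)\le1$, there is $A=A(K)$ with
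\begin{equation}\label{eq:trig}
\|P\|_{K,m\om}\le C_{K,m,\om}\,e^{Am\om(t)}.
\end{equation}
So the series $\sum_s(P_s-P_{s-1})$ converges in $\cB^W(\R^n)$.
\end{proof}

Recall that a class is \emph{inverse closed} if it contains $1/f$ together with each non-vanishing $f$.

\begin{theorem}\label{thm:smooth}
For a class of functions $\cC$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\cC$ is a smooth convenient calculus.
\item $\cC$ is a convenient calculus, and there is $\al>0$ such that all $f\in\cC(\R)$ are locally $\al$-H\"older.
\item $\cC=\cB^W$ for a non-empty set $W$ of weights $\om$ with $\om(t)\ge\log(1+t)$.
\item $\cC$ consists of smooth functions, satisfies \textup{(C1)}, \textup{(C3)}, and \textup{(C4)}, is stable under pullback by real analytic mappings, and is inverse closed.
\end{enumerate}
In that case $\cC$ is stable under derivation, and flows of vector fields and inverses of diffeomorphisms of class $\cC$ are of class $\cC$.
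\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (4), and $(3)\Rightarrow(1)$ follows from Theorem~\ref{thm:suff}.

$(2)\Rightarrow(3)$ Write $\cC=\cB^W$ as in \ref{ssec:end}, and let $d\in D(W)$ be integer valued. By \eqref{eq:gd} for the rate $d(as)$ we have $\al\log d(as)\le s+C_a$ for each $a\in\N_{>0}$. So $\log d(s)=o(s)$, and adding $\log(1+t)$ to each weight does not change $D(W)$.

$(4)\Rightarrow(3)$ By (C4) and restriction to the diagonal, $\cC(U)$ is an algebra. In the proof that $\cC=\cB^W$, axiom (C2) was applied to non-analytic inner mappings in only two places. One is Claim~\ref{cl:amp}, which is not needed for Claim~\ref{cl:key} if $f$ is smooth. The other is the function $1/(1-g)=(1-\bar g)/|1-g|^2$, which is covered by inverse closedness. So $\cC=\cB^W$, and we finish as in $(2)\Rightarrow(3)$.

Stability under derivation follows from \eqref{eq:smooth}. Let $X$ be a vector field of class $\cC$ near $x_0$. Apply Lemma~\ref{lem:hol} to its components, with a regular $d\in D(W)$ and a box $L_0$ about $x_0$. By \eqref{eq:smooth}, the approximants $P_s$ are uniformly bounded and uniformly Lipschitz on the convex sets $N_s$. So the flows $\Phi$ of $X$ and $\Phi_s$ of $P_s$ map a fixed box $K$ about $(0,x_0)$ into $L_0$. By Gronwall's inequality, $\|\Phi-\Phi_s\|_K\le Ce^{-s}$, and $\Phi_s$ extends holomorphically, with values in $N_s$, to the complex $c's/d(s)$-neighborhood of $K$. Applying \eqref{eq:strip} to $\Phi_s\o\ka_K$ we get $E_{Ad(s)}(\Phi;K)\le Ce^{-s}$. So $\Phi$ is of class $\cC$ near $(0,x_0)$, and by the group law on its whole domain. Finally, the inverse of a diffeomorphism $f$ maps $f(x_0)+y$, for small $y$, to $x(1)$, where $\dot x=df(x)^{-1}y$, $\dot y=0$, and $x(0)=x_0$.
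\end{proof}

\section{Testing along curves}\label{sec:curves}

In this section $\cC=\cB^W$ is a smooth convenient calculus, all $\om\in W$ satisfy $\om(t)\ge\log(1+t)$, and $D:=D(W)$. We say that \emph{curves suffice for $\cC$} if a smooth function $f$ on an open set $U\subseteq\R^n$ belongs to $\cC(U)$ whenever $f\o c$ is of class $\cC$ for all $\cC$-curves $c$ in $U$, defined on open intervals. The following condition on $D$ enters.
\begin{enumerate}
\item[(R)] A rate $d$ belongs to $D$ whenever all rates $d'=o(d)$ belong to $D$.
\end{enumerate}

\begin{theorem}\label{thm:curves}
For a smooth convenient calculus $\cC$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item Curves suffice for $\cC$.
\item Either $\cC=C^\om$, or $\cC$ is non-quasianalytic and satisfies \textup{(R)}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Assume that $\cC\ne C^\om$, and that (a) $\cC$ is quasianalytic or (b) condition (R) fails. We construct a sequence $(f_j)$ which is bounded in $C^\infty(\R^2)$ and unbounded in $\cC(\R^2)$, while $(f_j\o c)$ is bounded in $\cC$ for each $\cC$-curve $c$. This contradicts (1). Indeed, by (1) the sum $\sum b_jf_j$ would lie in $\cC(\R^2)$ for each $b\in\ell^1$, and by (C3) it would depend boundedly on $b$.

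There is a rate $d_*\notin D$ with $\log d_*(s)=o(s)$. In case (a) this holds because $\cC\ne C^\infty$. In case (b) we take a rate that violates (R); it is unbounded, so $\sqrt{d_*}\in D$. Choose $\om\in W$, $c_0>0$, and an increasing sequence $s_j\to\infty$ such that $k_j:=d_*(s_j)$ satisfies $\om(k_j)\ge c_0s_j$.

Let $\Delta_j$ be a Euclidean disk with center $a_j:=(2^{-j},2^{-j\sqrt2})$ and radius $\rho_j\le2^{-j}$ which lies in the horn
\[
H:=\{(x,y):x>0,\ \tfrac12x^{\sqrt2}<y<2x^{\sqrt2}\}.
\]
Since $\cC\ne C^\om$, there is a regular $d_0\in D$ with $d_0(s)/s\to\infty$. Replacing $(s_j)$ by a subsequence, we achieve $s_j/d_0(s_j)=o(\rho_j^2)$ and $e^{-s_j}=o(\rho_j)$. Define
\[
f_j:=e^{-s_j}\exp(k_j\psi_j),\qquad\psi_j(z):=i(z_1-a_{j,1})-(z_1-a_{j,1})^2-(z_2-a_{j,2})^2.
\]
Since $\log k_j=o(s_j)$, this sequence is bounded in $C^\infty(\R^2)$. The function $\exp(k_j\psi_j)$ has modulus at most $1$ on $\R^2$, equals $1$ at $a_j$, and is negative at $a_j+(\pi/k_j,0)$. So a polynomial which approximates it within $1/4$ on $K:=[-2,2]^2$ has degree greater than $ck_j$, by \eqref{eq:Bern} and Cauchy's estimates. Hence $\|f_j\|_{K,m\om}\ge\frac14e^{m\om(\lfloor ck_j\rfloor)-s_j}$, which is unbounded for large $m$.

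Now let $c$ be a $\cC$-curve, let $I$ be a compact interval in its domain, and put $\ga:=c\o\ka_I$. Suppose that $\ga(t_j)\in\Delta_j$ along a subsequence, with $t_j\to t_*$. Then $\ga(t_*)=0$. If $\ga_1$ vanished to finite order $p$ at $t_*$, then $\ga_2(t_j)$ would be comparable to $|t_j-t_*|^{p\sqrt2}$, which is impossible for a smooth function. So $\ga_1$ is flat at $t_*$, and then so is $\ga_2$. We conclude that
\[
v_j:=\sup\{|\ga'(t)|:\ga(t)\in\Delta_j\}\to0,
\]
where $\sup\emptyset:=0$, and that in case (a) the curve $\ga$ misses $\Delta_j$ for large $j$.

Let $d\in D$ be a regular rate for $\ga$ with $d\ge d_0$, and let $Q_s$ be approximants. By \eqref{eq:smooth}, they are bounded together with two derivatives on strips of width $\eta_s:=c_1s/d(s)\le1$. So for real $t$ and $|\tau|\le\eta_s$,
\[
\operatorname{Re}\psi_j(Q_s(t+i\tau))\le-\|Q_s(t)-a_j\|_2^2+C\eta_s(|Q_s'(t)|+\eta_s).
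\]
Let $j$ be large and $s\ge s_j$. If $\ga(t)\notin\Delta_j$, the right-hand side is at most $-\rho_j^2/4+C\eta_{s_j}<0$. If $\ga(t)\in\Delta_j$, it is at most $C(v_j+e^{-s_j/3}+\eta_{s_j})\eta_s$. Thus $|f_j\o Q_s|\le\exp(\ep_jk_j\eta_s)$ on the strip, where $\ep_j\to0$, and $\ep_j=0$ for large $j$ in case (a). Moreover $|f_j\o\ga-f_j\o Q_s|\le Ce^{-s}$ on $\R$. By \eqref{eq:strip} there is $A$, independent of $j$ and $s$, with
\[
E_{2\ep_jk_j+Ad(s)}(f_j\o\ga)\le Ce^{-s},\qquad s\ge s_j.
\]
For $s<s_j$ we have $|f_j|\le e^{-s}$. Put $d'(s):=1+\sup\{\ep_jk_j:s_j\le s\}$. Then $E_{2d'(s)+Ad(s)}(f_j\o c;I)\le Ce^{-s}$ for all $s$ and all large $j$. The rate $d'$ is bounded in case (a) and is $o(d_*)$ in case (b). In both cases $d'\in D$, so $(f_j\o c)$ is bounded by Lemma~\ref{lem:rates}.

$(2)\Rightarrow(1)$ A smooth function which is real analytic along all affine lines is real analytic, see \cite{BS71} or \cite[10.1]{KM97}. So let $\cC$ be non-quasianalytic with (R). Restricting a non-zero flat germ to a suitable line and rescaling, we find a function $\phi$ of class $\cC$ near $[-3,3]$ which is flat at $0$ and does not vanish identically on any interval $(0,\ep)$.

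Let $Y$ be the linear span of the smooth functions $\phi(t)/t^N$, $N\in\N$. Let $d_1\in D$ be a regular rate of $\phi$ on $[-3,3]$. By \eqref{eq:smooth} and the formula
\[
\frac{\phi(t)}{t^N}=\int_0^1\frac{(1-\theta)^{N-1}}{(N-1)!}\,\phi^{(N)}(\theta t)\,d\theta,\qquad N\ge1,
\]
$Y$ lies in the Banach space of functions $g$ on $J:=[-2,2]$ with norm $\|g\|_J+\sup_se^sE_{d_1(3s)}(g;J)$. Let $X$ be the closure of $Y$. Its elements are of class $\cC$ on $(-2,2)$.

Let $f$ be smooth on $U\subseteq\R^n$ and of class $\cC$ along $\cC$-curves. We use induction on $n$, the case $n=1$ being trivial. Fix $\om\in W$ and $m\ge3$, and call a rate $d$ \emph{good} if
\[
\inf_{v>0}\ \varlimsup_{s\to\infty}\frac{\om(vd(s))}s\le\frac1m.
\]
Rates in $D$ are good. Good rates are stable under sums, under passing to smaller rates, and under $d\mapsto d(s+b)$ and $d\mapsto d^\sharp$, by Lemma~\ref{lem:rates}(1). They satisfy $\varlimsup\log d(s)/s\le1/3$, so the function $\La$ in Proposition~\ref{prop:comp} is bounded. Therefore Proposition~\ref{prop:comp} with $\al=1$, Lemma~\ref{lem:local}, and Lemma~\ref{lem:sep} all turn good rates into good rates.

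It suffices to show that $f$ has a good rate on some box about each point of $U$. Indeed, the least rate $d_f$ of $f$ on any given box is then good, for all $\om$ and $m$. So each rate $d'=o(d_f)$ lies in $D$, and $d_f\in D$ by (R).

Let $(x_0,z_0)\in U\subseteq\R^2\times\R^{n-2}$; for $n=2$ the variable $z$ is absent. Let $Z$ be a small box about $z_0$, and put $L:=[-1,1]\times Z$. For $c$ in a small open ball about $0$ in $X^2$, the function
\[
F_c(t,z):=f(x_0+c(t),z)
\]
is of class $\cC$ near $L$, by the induction hypothesis. By \eqref{eq:dual}, $c\mapsto\|F_c\|_{L,m\om}$ is lower semicontinuous. By Baire's theorem it is bounded on a non-empty open set $O$. So the $F_c$, $c\in O$, have a common good rate on $L$, by Lemma~\ref{lem:rates}(2).

Choose $\tilde c\in O\cap Y^2$. As $Y$ is stable under division by $t$, the curves $(1-\tau/t)^2\tilde c(t)$ converge to $\tilde c$ in $X^2$ as $\tau\to0$. So there are $\tau\in(0,1)$ and $c_*\in O$ with $\phi(\tau)\ne0$ and $c_*(\tau)=c_*'(\tau)=0$. The function $\chi(t):=(1-\tau/t)\phi(t)$ lies in $Y$ and has a simple zero at $\tau$. For small $\ep>0$ and $|a|\le\ep$ the curves
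\begin{align*}
\Ga_1(t,a)&:=x_0+c_*(t)+(\ep\chi(t),a\phi(t)),\\
\Ga_2(t,a)&:=x_0+c_*(t)+(a\phi(t),\ep\chi(t))
\end{align*}
belong to $x_0+O$. Each $\Ga_i$ is a local diffeomorphism of class $\cC$ which maps $(\tau,0)$ to $x_0$. By Theorem~\ref{thm:smooth} its local inverse $(\theta_i,u_i)$ is of class $\cC$. The kernels of $du_1(x_0)$ and $du_2(x_0)$ are the two coordinate axes, so $u:=(u_1,u_2)$ is a local diffeomorphism of class $\cC$ as well. Put $g(a_1,a_2,z):=f(u^{-1}(a_1,a_2),z)$. Then, for $i=1,2$,
\[
g(a_1,a_2,z)=f\big(\Ga_i(\theta_i(u^{-1}(a_1,a_2)),a_i),z\big).
\]
For fixed $a_i$ this is the composite of some $F_c$, $c\in O$, with a mapping of class $\cC$ into a fixed compact subset of the interior of $L$. The outer functions are uniformly Lipschitz, and the inner mappings have a common rate in $D$. By Proposition~\ref{prop:comp}, the functions $g(a_1,\cdot,\cdot)$ and $g(\cdot,a_2,\cdot)$ have a common good rate on a small box about $(0,0,z_0)$. By Lemma~\ref{lem:sep}, $g$ has a good rate there. One more application of Proposition~\ref{prop:comp} shows that $f(x,z)=g(u(x),z)$ has a good rate near $(x_0,z_0)$.
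\end{proof}

\section{Comparison with weight functions and weight matrices}\label{sec:ex}

\subsection{Classes of Roumieu type}\label{ssec:Roumieu}
Let $\om:[0,\infty)\to[0,\infty)$ be concave, increasing, and unbounded, and write $o(\om)$ for the set of weights $\si$ with $\si(t)=o(\om(t))$. Then
\begin{equation}\label{eq:Roumieu}
D(o(\om))=\{d:\om(d(s))=O(s)\},
\end{equation}
and this set satisfies (R). The inclusion $\supseteq$ is clear. If $\om(d(s))\ne O(s)$, choose an increasing sequence $s_j\to\infty$ such that the numbers $\ep_j:=s_j/\om(d(s_j))\le1$ are summable. Then $\si:=\sum_j\ep_j\min\{\om,\om(d(s_j))\}$ belongs to $o(\om)$ and $\si(d(s_j))\ge s_j$, which proves \eqref{eq:Roumieu}. The rate $d'(s):=1+\sup\{\sqrt{\ep_j}\,d(s_j):s_j\le s\}$ is $o(d)$ and satisfies $\om(d'(s_j))\ge s_j/\sqrt{\ep_j}$, which proves (R).

In particular, $\cB^{o(t)}=C^\om$ is the smallest convenient calculus, and $\cB^{\log(1+t)}=C^\infty$ is the largest smooth one. The set $o(\log(1+t))$ is admissible and gives the class of all locally H\"older functions.

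Suppose that the weight $\om$ is equivalent to a weight function in the sense of Braun, Meise, and Taylor \cite{BMT90}, and let $\cE^{(\om)}$ and $\cE^{\{\om\}}$ be the associated classes of Beurling and Roumieu type. Then
\[
\cE^{(\om)}=\cB^\om\quad\text{ and }\quad\cE^{\{\om\}}=\cB^{o(\om)}.
\]
Indeed, these are sheaves which are stable under real analytic pullback, by \cite[Section~6]{RS14}, so it suffices to compare the periodic functions. A periodic function is in $\cE^{(\om)}$, respectively $\cE^{\{\om\}}$, if and only if $\hat f(\xi)=O(e^{-m\om(|\xi|)})$ for all, respectively some, $m>0$; cf.\ \cite{BMT90} and \cite[Lemma~5.7]{RS14}. As $\log t=o(\om(t))$, we may replace $\hat f(\xi)$ by $E_{|\xi|}(f)$ here, and Lemma~\ref{lem:periodic} applies.

\begin{corollary}\label{cor:classical}
Let the weight $\om$ be equivalent to a Braun--Meise--Taylor weight function.
\begin{enumerate}[$(1)$]
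\item Curves suffice for $\cE^{\{\om\}}$ if and only if this class is non-quasianalytic.
\item If $2\om(t)\le\om(Ht)+H$ for some $H>1$ and all $t$, then curves do not suffice for $\cE^{(\om)}$. This applies to the Gevrey weights $\om(t)=t^\theta$, $0<\theta<1$.
\item If $\om(t^2)=O(\om(t))$, then curves suffice for $\cE^{(\om)}$.
\end{enumerate}
\end{corollary}

Part (1) recovers known results, cf.\ \cite{KMRc,Rainer18}.

\begin{proof}
We apply Theorem~\ref{thm:curves}. Part (1) follows from \ref{ssec:Roumieu}. In (2), the rate $d$ defined by $\om(d(s))=s+\om(1)$ is not in $D(\{\om\})$. But $\om(H^{-i}d)\le2^{-i}\om(d)+H$ for all $i$, so every rate $d'=o(d)$ is in $D(\{\om\})$. Thus (R) fails, and in particular the class is not $C^\om$. In (3), $\om$ is bounded by a power of $\log t$ for large $t$, so the class is non-quasianalytic, and (R) holds because $\sqrt d\in D(\{\om\})$ implies $d\in D(\{\om\})$.
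\end{proof}

\begin{example}
There are convenient calculi strictly between $C^\infty$ and the H\"older class. Let $s_j\in\N_{>0}$ satisfy $s_{j+1}\ge2s_j$ and $s_{j+1}/s_j\to\infty$. Let $W$ consist of $o(\log(1+t))$ and the weights $\om_a(t):=\sum_js_j\min\{te^{-as_j},1\}$, $a>0$. Then
\[
D(W)=\{d:\log d(s)=O(s),\text{ and }\log d(As_j)=o(s_j)\text{ for all }A\in\N_{>0}\}.
\]
Indeed, $\om_a(d(As_j))=o(s_j)$ forces $d(As_j)<e^{as_j}$ for large $j$. Conversely, for $d$ in the right-hand side and each $A$ we have $\om_a(d(s))\le2s/A+\sum_js_jd(As_j)e^{-as_j}$, and the series converges. The set $D(W)$ is stable under products, so $W$ is admissible. It does not contain $e^s$. It does contain the rate which equals $e^{r_j}$ for $r_j\le s<r_{j+1}$, where $r_j:=\sqrt{s_js_{j+1}}$, so the calculus is not smooth.
\end{example}

We finally show that a smooth calculus need not be definable by bounds on derivatives. We use Beurling's theorem \cite[pp.~396--403]{Beurling89}, see also \cite[Section~6.1]{BNS04}: a continuous function on a compact interval $I$ with $\sum_{k\ge1}k^{-2}\log E_k(f;I)=-\infty$ which vanishes on a set of positive measure is zero.

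\begin{theorem}\label{thm:exotic}
There is a smooth convenient calculus $\cC$ with the following properties:
\begin{enumerate}[$(1)$]
\item If $U$ is connected and $f\in\cC(U)$ vanishes on a set of positive measure, then $f=0$.
\item Each real formal power series in $n$ variables is the Taylor series at $0$ of a function in $\cC(\R^n)$.
\item Curves suffice for $\cC$.
\item There are $f\in\cC(\R)$ and $g\in C^\infty(\R)\setminus\cC(\R)$ with $|g^{(k)}|\le|f^{(k)}|$ for all $k$. In particular, $\cC$ is not of the form $\cE^{[\fM]}$, nor a union or intersection of such classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_0:=1$ and $x_{i+1}:=e^{x_i}$, and consider the weight
\[
\om(t):=\sum_{j\ge0}\frac{\min\{t,x_{2j+1}\}}{x_{2j}}.
\]
Each term contributes at least $1$ to $\int_1^\infty\om(t)t^{-2}\,dt$, so this integral diverges. On the other hand, $\om(x_{2j})=O(\log x_{2j})$ as $j\to\infty$. Let $W$ consist of $o(\om)$ and $\log(1+t)$, and put $\cC:=\cB^W$. It contains $\cB^\si$ for $\si(t):=\om(t)+\log(1+t)$.

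(1) By \eqref{eq:Roumieu}, each $f\in\cC(U)$ satisfies $E_k(f;K)\le Ce^{-c\om(k)}$ on each box. In one variable Beurling's theorem applies. For boxes in several variables use Fubini's theorem and induction on $n$. Connectedness of $U$ gives the assertion.

(2) By Eidelheit's theorem \cite[26.27]{MV97}, a linearly independent sequence of continuous functionals maps a Fr\'echet space onto $\R^\N$ if, for each continuous seminorm, the linear combinations which are bounded with respect to it form a finite dimensional space. We apply this to the functionals $f\mapsto\p^\be f(0)$ on $\cB^\si(\R^n)$. If $f\mapsto(p(\p)f)(0)$ is bounded for $\|\cdot\|_{K,m\si}$, then \eqref{eq:trig} gives
\[
|p(i\xi)|\le Ce^{Am\si(x_{2j})}\le Cx_{2j}^N,\qquad\xi\in\Z^n,\ |\xi|\le x_{2j},
\]
where $N$ depends only on $K$ and $m$. So the polynomial $p$ has total degree at most $N$.

(3) By (1), the space $\cB^\si(\R)$ has the continuous norm $\|\cdot\|_{[0,1]}$, whereas $\R^\N$ has no continuous norm. By the open mapping theorem, the surjection $\cB^\si(\R)\to\R^\N$ in (2) is not injective. So there is a non-zero $f\in\cC(\R)$ which is flat at $0$, and $\cC$ is non-quasianalytic. Condition (R) holds for $D(o(\om))$ by \ref{ssec:Roumieu}, and for $\{d:\log d(s)=o(s)\}$ by considering $\sqrt d$. Hence it holds for their intersection $D(W)$, and Theorem~\ref{thm:curves} applies.

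(4) Take $f$ as in (3), and let $g:=f$ on $(0,\infty)$ and $g:=0$ elsewhere. Then $g$ is smooth. By (1) it is not identically zero and does not belong to $\cC(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG71} M.~S. Baouendi and C.~Goulaouic, \emph{Approximation polynomiale de fonctions $C^\infty$ et analytiques}, Ann. Inst. Fourier \textbf{21} (1971), no.~4, 149--173.

\bibitem{Beurling61} A.~Beurling, \emph{Quasi-analyticity and general distributions}, Lecture notes, AMS Summer Institute, Stanford, 1961.

\bibitem{Beurling89} A.~Beurling, \emph{Collected works, Vol.~1}, Birkh\"auser, Boston, 1989.

\bibitem{Bjorck66} G.~Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. \textbf{6} (1966), 351--407.

\bibitem{BS71} J.~Bochnak and J.~Siciak, \emph{Analytic functions in topological vector spaces}, Studia Math. \textbf{39} (1971), 77--112.

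\bibitem{Boman67} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem{BNS04} A.~Borichev, F.~Nazarov, and M.~Sodin, \emph{Lower bounds for quasianalytic functions, II. The Bernstein quasianalytic functions}, Math. Scand. \textbf{95} (2004), 44--58.

\bibitem{BMT90} R.~W. Braun, R.~Meise, and B.~A. Taylor, \emph{Ultradifferentiable functions and Fourier analysis}, Results Math. \textbf{17} (1990), 206--237.

\bibitem{Bruna80} J.~Bruna, \emph{On inverse-closed algebras of infinitely differentiable functions}, Studia Math. \textbf{69} (1980/81), 59--68.

\bibitem{FG06} C.~Fern\'andez and A.~Galbis, \emph{Superposition in classes of ultradifferentiable functions}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 399--419.

\bibitem{Franken94} U.~Franken, \emph{Weight functions for classes of ultradifferentiable functions}, Results Math. \textbf{25} (1994), 50--53.

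\bibitem{FK88} A.~Fr\"olicher and A.~Kriegl, \emph{Linear spaces and differentiation theory}, Wiley, Chichester, 1988.

\bibitem{Jaffe16} E.~Y. Jaffe, \emph{Pathological phenomena in Denjoy--Carleman classes}, Canad. J. Math. \textbf{68} (2016), 88--108.

\bibitem{KM90} A.~Kriegl and P.~W. Michor, \emph{The convenient setting for real analytic mappings}, Acta Math. \textbf{165} (1990), 105--159.

\bibitem{KM97} A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., Providence, 1997.

\bibitem{KMRc} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for non-quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal. \textbf{256} (2009), 3510--3544.

\bibitem{KMRq} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal. \textbf{261} (2011), 1799--1834.

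\bibitem{KMRu} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for Denjoy--Carleman differentiable mappings of Beurling and Roumieu type}, Rev. Mat. Complut. \textbf{28} (2015), 549--597.

\bibitem{MV97} R.~Meise and D.~Vogt, \emph{Introduction to functional analysis}, Oxford University Press, 1997.

\bibitem{Petzsche84} H.-J. Petzsche, \emph{Approximation of ultradifferentiable functions by polynomials and entire functions}, Manuscripta Math. \textbf{48} (1984), 227--250.

\bibitem{Plesniak72} W.~Ple\'sniak, \emph{On superposition of quasianalytic functions}, Ann. Polon. Math. \textbf{26} (1972), 73--84.

\bibitem{Rainer18} A.~Rainer, \emph{Quasianalytic ultradifferentiability cannot be tested in lower dimensions}, arXiv:1810.10767.

\bibitem{RS14} A.~Rainer and G.~Schindl, \emph{Composition in ultradifferentiable classes}, Studia Math. \textbf{224} (2014), 97--131.

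\bibitem{RS16} A.~Rainer and G.~Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Math. RACSAM \textbf{110} (2016), 17--32.

\bibitem{Schindl15} G.~Schindl, \emph{The convenient setting for ultradifferentiable mappings of Beurling- and Roumieu-type defined by a weight matrix}, Bull. Belg. Math. Soc. Simon Stevin \textbf{22} (2015), 471--510.

\bibitem{Schindl25} G.~Schindl, \emph{On inclusion relations of weighted $L^p$-type spaces defined in terms of weight function matrices}, arXiv:2510.05469.

\bibitem{Siddiqi90} J.~A. Siddiqi, \emph{Inverse-closed Carleman algebras of infinitely differentiable functions}, Proc. Amer. Math. Soc. \textbf{109} (1990), 357--367.

\bibitem{Timan63} A.~F. Timan, \emph{Theory of approximation of functions of a real variable}, Pergamon Press, Oxford, 1963.

\end{thebibliography}

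\end{document}
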